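\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathscr K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The finite Hilbert transform on touching multi-intervals]{Diagonalization of the finite Hilbert transform on touching multi-intervals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be the self-adjoint operator built from the finite Hilbert transform between two multi-intervals that touch at $n$ points and together fill one interval. Bertola, Blackstone, Katsevich and Tovbis showed by nonlinear steepest descent that $\K$ has at most finitely many eigenvalues. They also diagonalized $\K$ by piecewise smooth kernels with explicit small-$\la$ asymptotics. We give a short, self-contained proof of their theorem. The resolvent is expressed through one scalar singular integral equation, whose operator has positive real part. This replaces the matrix Riemann-Hilbert problem and all its parametrices. The proof also shows that $\K$ has no eigenvalues, and that the kernels can be chosen real analytic for $0<|\la|<1$.
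\end{abstract}

\maketitle

\section{Introduction}

Let the \emph{double points} $b_1<\dots<b_n$, $n\ge1$, cut $U=[a_1,a_2]$ into $n+1$ closed intervals, and assign these alternately to two multi-intervals $E$ and $J$. Put $\Omega=\mathring J\cup\mathring E$ and $\sigma=\chi_E-\chi_J$. The finite Hilbert transform
\[
A:L^2(J)\to L^2(E),\qquad Af(x)=\frac1\pi\int_J\frac{f(y)}{y-x}\,dy,
\]
and its adjoint $A^\dagger$ are the off-diagonal blocks of the self-adjoint operator $\K$ on $L^2(U)$ with kernel
\[
K(x,y)=\frac{\chi_J(x)\chi_E(y)-\chi_J(y)\chi_E(x)}{\pi(x-y)} .
\]
Exchanging $J$ and $E$ turns $\K$ into $-\K$, so we assume that $[a_1,b_1]\subset E$.

The case $n=1$ was solved in \cite{KT} with a commuting differential operator, and in \cite{BBKT19} with a Riemann-Hilbert problem (RHP). For general multi-intervals, it was shown in \cite{BKT} that $\K$ has absolutely continuous spectrum $[-1,1]$ of multiplicity $n$, no singular continuous spectrum, and eigenvalues that can accumulate only at $0$. Building on this, Bertola, Blackstone, Katsevich and Tovbis \cite[Theorem 1.2]{BBKT22} treated the present setting. They proved that there are at most finitely many eigenvalues, and they constructed and approximated the kernels of a diagonalizing transformation. Their proof applies the Deift-Zhou method to a $2\times2$ RHP, with Bessel parametrices at $a_1,a_2$ and hypergeometric parametrices at the $b_j$. It then recovers the kernels from the jump of the resolvent by Cholesky factorization and patching.

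Our goal is a shorter proof of that theorem. To state it, set $s_j=(-1)^j$ and
\begin{gather}
w(x)=\sqrt{\frac{x-a_1}{a_2-x}},\qquad \beta_j=w(b_j),\qquad q_j=s_j\beta_j,\qquad
\Theta(w)=\prod_{j=1}^n\frac{q_j-w}{q_j+w},\qquad d_j=\frac1{\Theta'(q_j)},\label{theta}\\
g(x)=\frac1\pi\ln|\Theta(w(x))|,\qquad
B(x)=\frac{x-a_1}{(a_2-x)^{(-1)^n}}\prod_{j=1}^n|x-b_j|^{2s_j},\qquad
R_l=\lim_{x\to b_l}\frac{B(x)^{s_l/4}}{|x-b_l|^{1/2}}.\notag
\end{gather}
The $d_j$ are positive, see \eqref{pf}. With $\ka=-\ln|\la/2|$, define
\begin{equation}\label{gamma}
\gamma_l(x;\la)=\frac{B(x)^{s_l/4}\cos\bigl(\ka g(x)+s_l\frac\pi4\bigr)}{\sqrt2\,\pi R_l\,(x-b_l)}\,
\bigl(s_l\chi_E(x)+\sgn(\la)\chi_J(x)\bigr),\qquad 1\le l\le n.
\end{equation}
Let $N_{jl}=\delta_{jl}+\sqrt{d_jd_l}/(\beta_j+\beta_l)$ if $s_j=s_l$, and $N_{jl}=0$ otherwise. Since $1/(\beta_j+\beta_l)=\int_0^\infty e^{-(\beta_j+\beta_l)s}ds$, the matrix $N$ is positive definite. Write $N=C^tC$ with $C$ real, upper triangular and with positive diagonal, and put
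\begin{equation}\label{G}
\vec G(x;\la)=C\vec\gamma(x;\la).
\end{equation}

\begin{theorem}[main result]\label{main}
Let $J\cup E=[a_1,a_2]$ with $n\ge1$ double points. Then:
\begin{enumerate}
\item The operator $\K$ has no eigenvalues.
\item There is an $\R^n$-valued kernel $\vec Q=(Q_1,\dots,Q_n)^t$ such that
\[
Tf(\la)=\int_U\vec Q(x;\la)f(x)\,dx,\qquad f\in C_0^\infty(\Omega),
\]
extends to a unitary operator $T:L^2(U)\to L^2([-1,1],\C^n)$, and $T\K T^\dagger$ is multiplication by $\la$.
\item This kernel is real analytic on $\Omega\times((-1,1)\setminus\{0\})$. For every compact $I\subset\Omega$, $k\ge0$ and $\varepsilon>0$,
\[
\sup_{x\in I,\ \varepsilon<|\la|<1}|\partial_x^k\vec Q(x;\la)|<\infty .
\]
\item As $\la\to0$, we have $|\la|^{1/2}\vec Q(x;\la)=\vec G(x;\la)+O(\ka^{-1})$, uniformly on compact subsets of $\Omega$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{BBKT22}. The point subspace in that theorem is trivial, and its exceptional set can be taken to be $\{0\}$. As $\vec Q$ is real, $T$ maps the real functions onto $L^2([-1,1],\R^n)$. Appendix \ref{app} checks that the $G_j$ are the functions of \cite[Proposition 4.6]{BBKT22}. For $n\ge2$ we have not seen statement (1) in the literature.

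\begin{corollary}\label{cor}
The map $f\mapsto\sqrt2\,Tf|_{[0,1]}$ is unitary from each of $L^2(J)$ and $L^2(E)$ onto $L^2([0,1],\C^n)$. It turns $A^\dagger A$, respectively $AA^\dagger$, into multiplication by $\la^2$.
\end{corollary}

The idea of the proof is as follows. The equation $(\K-\la)u=f$ is a jump problem for two Cauchy integrals of $u$. In the variable $w$ they combine into one function, whose jumps over $U$ are removed by a complex power of $\Theta$. What remains is a scalar integral equation over the complement of $U$. For small $\la$ its weight is exponentially small, except near $a_1$ and $a_2$, where steepest descent calls for Bessel functions. We observe that these two points contribute a \emph{positive} operator. The equation is therefore always solvable, with uniform bounds as $\la\to0$.

Several ingredients come from earlier work. The use of M\"obius invariance, the parameter $\rho$ below (up to sign) and Lemma \ref{ends} are taken from \cite{BKT}. Complex powers of a rational function also solve the case $U=\R$, which is discussed there. Reducing a spectral problem to an integral equation with kernel $1/(y+y')$ and an exponentially small weight is the scheme of Ukai \cite{U} and of Chigansky and Kleptsyna \cite{CK}, who use it for convolution-type operators. Our argument needs $U$ to be one interval, and does not replace the analysis of several intervals in \cite[Section 3]{BBKT22}.

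Section \ref{s2} constructs the resolvent, and Section \ref{s3} derives the resolution of the identity from it. Section \ref{s4} treats the limits $\la\to0$ and $\la\to1$. The proof is completed in Section \ref{s5}.

\begin{remark}[Notation and tools]\label{tools}\rm
We write $\langle f_1,f_2\rangle=\int f_1f_2$ and $(f_1,f_2)=\langle f_1,\bar f_2\rangle$. Powers have their principal values, and $F_\pm$ are the boundary values of $F$ on $\R$ from the half-planes $\C^\pm$. We use Stone's formula and the standard theory of Cauchy integrals and Hardy spaces, including Dzhrbashyan's \emph{ray criterion} \cite[Theorem 1]{S}. It says that a function analytic in a half-plane with $0$ on its boundary is in $H^2$ if and only if its $L^2$ norms over the rays from $0$ in that half-plane are bounded. Their supremum is equivalent to the $H^2$ norm.
\end{remark}

\section{The resolvent of $\K$}\label{s2}

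\subsection{Reduction to the half-line}
The map $x\mapsto\tilde x=w(x)^2$ is a M\"obius transformation of $(a_1,a_2)$ onto $(0,\infty)$, so $\sqrt{\tilde x'(x)\tilde x'(y)}/(\tilde x(x)-\tilde x(y))=1/(x-y)$. Hence the unitary substitution $f(x)=\sqrt{\tilde x'(x)}\,\tilde f(\tilde x)$ preserves the form of $K$. It also preserves the form of \eqref{gamma}, because $B(x)$ is a constant multiple of $\tilde x\prod_j|\tilde x-\beta_j^2|^{2s_j}$. We drop the tildes and assume, until the Appendix, that
\[
U=(0,\infty),\qquad w(x)=\sqrt x,\qquad b_j=\beta_j^2,\qquad B(x)=x\prod_j|x-b_j|^{2s_j}.
\]
For $u\in L^2(U)$ we have $\K u=F_J$ on $E$ and $\K u=-F_E$ on $J$, where
\begin{equation}\label{cauchy}
F_E(z)=\frac1\pi\int_E\frac{u(y)}{y-z}\,dy,\qquad F_J(z)=\frac1\pi\int_J\frac{u(y)}{y-z}\,dy .
\end{equation}

\begin{lemma}\label{ends}
We have $\|\K\|\le1$, and $0,\pm1$ are not eigenvalues of $\K$.
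\end{lemma}

\begin{proof}
The Hilbert transform on $\R$ is unitary, so $\|\K u\|^2+\int_{-\infty}^0(|F_E|^2+|F_J|^2)\le\|u\|^2$. If $\K u=0$ or $\K u=\pm u$, then each of $F_E,F_J$ vanishes on an interval where it is analytic. Hence $u=0$.
\end{proof}

\subsection{A scalar integral equation}
The function $\Theta$ satisfies $\Theta(-w)=1/\Theta(w)$. For real $w$ its sign is $\sigma(w^2)$. Its zeros $q_j$ and poles $-q_j$ interlace, and $\Theta>0$ on $[0,\beta_1)$. Therefore
\begin{equation}\label{pf}
\Theta(w)=(-1)^n-\sum_j\frac{d_j}{w+q_j},\qquad d_j>0,\qquad \Im\Theta(w)=\Im w\sum_j\frac{d_j}{|w+q_j|^2}.
\end{equation}
Also $|\Theta(iy)|=1$ for real $y$. So for $y\ne0$ we can write $\sgn(y)\Theta(iy)=e^{i\vartheta(y)}$ with $0<\vartheta<\pi$, and
\begin{equation}\label{vt}
\vartheta(-y)=\pi-\vartheta(y),\qquad \vartheta(y)\ge\sin\vartheta(y)\gtrsim\frac{|y|}{1+y^2}.
\end{equation}

Our spectral parameter is $\mu$, with $\Re\mu>0$. We put
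\[
\la=\frac1{\cosh\mu}=\frac{2\tau}{1+\tau^2},\qquad \tau=e^{-\mu},\qquad \rho=\frac12+\frac{i\mu}\pi,
\]
so that $e^{i\pi\rho}=i\tau$. Positive $\mu$ correspond to $\la\in(0,1)$. On $L^2(\R)$ consider the operator $\Hh$ and the multiplier $m$ given by
\[
\Hh v(y)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{v(y')}{y+y'}\,dy',\qquad m(y)=\sgn(y)\,e^{2i\rho\vartheta(y)} .
\]
Being the Hilbert transform followed by a reflection, $\Hh$ is real, self-adjoint and unitary. Note that $|m|\le1$ and
\begin{equation}\label{m}
m(y)=\Theta(iy)^{2\rho},\qquad m(-y)=\tau^2\,\Theta(iy)^{-2\rho},\qquad y>0.
\end{equation}
The whole proof rests on the next estimate.

\begin{lemma}\label{key}
Let $t=\Im\rho/(2|\rho|)>0$. Then $\Re((\Id+\Hh m)v,v)\ge t\|v\|^2$ for all $v\in L^2(\R)$. In particular, $\Id+\Hh m$ has an inverse of norm at most $1/t$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the parts of $v$ on $y>0$ and $y<0$. The kernel $1/(y+y')=\int_0^\infty e^{-s(y+y')}ds$ is positive semidefinite on $y,y'>0$, and $1/(y+y')$ is negative semidefinite on $y,y'<0$. Hence
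\[
\Re(\Hh(\sgn\cdot v),v)=(\Hh v_1,v_1)-(\Hh v_2,v_2)\ge0 .
\]
The number $\zeta=-2i\rho\vartheta$ satisfies $\Re\zeta=2t|\zeta|$. Therefore
\[
2t(1-\Re e^{-\zeta})\le2t|\zeta|\int_0^1e^{-s\Re\zeta}ds=1-|e^{-\zeta}|\le1-|e^{-\zeta}|^2,
\]
which says that $|e^{-\zeta}-t|\le1-t$. Thus $|m-t\sgn|\le1-t$, and $\Re(\Hh mv,v)\ge-(1-t)\|v\|^2$.
\end{proof}

For $\Re w\ne0$ let $c_w(y)=1/(w-iy)$, and define
\[
Z(w,w')=\frac1{w+w'}+\frac i\pi\bigl\langle c_w,\,m(\Id+\Hh m)^{-1}c_{w'}\bigr\rangle .
\]
The last term is analytic in $w,w',\mu$. It is symmetric in $w,w'$, because $m(\Id+\Hh m)^{-1}=(\Id+m\Hh)^{-1}m$.

\begin{lemma}\label{small}
As $\mu\to\infty$ with $|\Im\mu|\le\Re\mu$, we have $Z(w,w')-1/(w+w')=O(1/|\mu|)$, uniformly for $w,w'$ in compact subsets of $\C\setminus i\R$.
\end{lemma}

\begin{proof}
In this sector $t\gtrsim1$. Since $m(\Id+\Hh m)^{-1}=m-m(\Id+\Hh m)^{-1}\Hh m$, the difference is at most
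\[
\int_\R|mc_wc_{w'}|\,dy+\frac1t\|mc_w\|\,\|mc_{w'}\|\lesssim\int_\R\frac{|m(y)|}{1+y^2}\,dy .
\]
Here $|m|=e^{-2\vartheta\Re\mu/\pi}$. By \eqref{vt} and the substitution $y=\tan\varphi$, the last integral is $O(1/\Re\mu)$.
\end{proof}

\subsection{Solution of $(\K-\la)u=f$}
For real $w$ with $w^2\in\Omega$ put
\[
\Phi(w)=|w|^{-1/2}\,|\Theta(w)|^{-\rho}\cdot\begin{cases}\sigma(w^2)\,e^{i\pi/4},&w>0,\\ e^{-i\pi/4},&w<0.\end{cases}
\]
We carry out one construction for two kinds of data:
\[
\text{(a)}\ \ f\in C_0^\infty(\Omega),\quad r(w)=\frac i{\pi\la}\int_\R\frac{|w'|\Phi(w')f(w'^2)}{w'-w}\,dw';
\qquad\quad
\text{(b)}\ \ f=0,\quad r(w)=\frac1{q_j-w}.
\]
Case (a) will give the resolvent. Case (b) is needed only for Proposition \ref{edge}. Let $v\in L^2(\R)$ solve
\[
(v+\Hh mv)(y)=r(iy),\qquad\text{and put}\qquad h(w)=r(w)+\frac i\pi\langle c_{-w},mv\rangle .
\]
By the Plemelj formulas, the boundary values of $h$ on the two axes satisfy
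\begin{equation}\label{hjump}
h(iy\pm0)=v(y)\mp i\,m(-y)v(-y),\qquad h_+(w)-h_-(w)=-\frac2\la|w|\Phi(w)f(w^2).
\end{equation}
On the real axis, $h$ will denote the mean of $h_+$ and $h_-$. Define $u$ on $\Omega$ by
\begin{equation}\label{u}
\la u(x)+f(x)=\frac1{2\sinh\mu}\sum_{w=\pm\sqrt x}\Phi(w)h(-w).
\end{equation}
For $z\in\C^\pm$ write $z=w^2$ with $\Im w>0$, and set
\begin{equation}\label{XY}
X(z)=(-z)^{-1/4}\Theta(w)^\rho h(w),\qquad Y(z)=\tau(-z)^{-1/4}\Theta(w)^{-\rho}h(-w).
\end{equation}
Finally, define $F_E,F_J$ in $\C^\pm$ by $X=F_E\mp i\tau F_J$ and $Y=F_J\pm i\tau F_E$, that is,
\begin{equation}\label{F}
(1-\tau^2)F_E=X\pm i\tau Y,\qquad (1-\tau^2)F_J=Y\mp i\tau X .
\end{equation}

\begin{lemma}\label{jumps}
Almost everywhere on $\R$, we have $F_{E+}-F_{E-}=2i\chi_Eu$ and $F_{J+}-F_{J-}=2i\chi_Ju$. Moreover, $F_J=\la u+f$ on $E$, and $-F_E=\la u+f$ on $J$.
\end{lemma}

\begin{proof}
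The points $z=-y^2\pm i0$, $y>0$, correspond to $w=iy\pm0$. By \eqref{m} and \eqref{hjump}, on both sides
\[
F_E=y^{-1/2}\Theta(iy)^\rho v(y),\qquad F_J=\tau y^{-1/2}\Theta(iy)^{-\rho}v(-y).
\]
So there are no jumps on the negative axis.

Now let $x\in\Omega$, and put $\xi_\pm=\Phi(-\sqrt x)h_\pm(\sqrt x)$ and $\eta_\pm=\Phi(\sqrt x)h_\pm(-\sqrt x)$. Since $\sqrt x\,\Phi(\sqrt x)\Phi(-\sqrt x)=\sigma$, equations \eqref{hjump} and \eqref{u} give
\[
\xi_\pm=\xi\mp\frac{\sigma f}\la,\qquad \eta_\pm=\eta\mp\frac{\sigma f}\la,\qquad\text{where}\quad \tau(\xi+\eta)=(1-\tau^2)(\la u+f).
\]
The points $z=x\pm i0$ correspond to $w=\pm\sqrt x+i0$. There $(-z)^{-1/4}=x^{-1/4}e^{\pm i\pi/4}$, and $\Theta^\rho$ equals $|\Theta|^\rho$ on $E$ and $i\tau|\Theta|^\rho$ on $J$. Hence the boundary values of \eqref{XY} are
\[
\begin{array}{c|cccc}
 &X_+&Y_+&X_-&Y_-\\ \hline
x\in E& i\xi_+&\tau\eta_-&-i\eta_+&\tau\xi_-\\
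x\in J& -\tau\xi_+& i\eta_-&-\tau\eta_+&-i\xi_-
\end{array}
\]
Insert them into \eqref{F}. Both $(1-\tau^2)F_{J\pm}$ on $E$ and $-(1-\tau^2)F_{E\pm}$ on $J$ equal $\tau(\xi_\pm+\eta_\mp)=\tau(\xi+\eta)$. Both the jump of $(1-\tau^2)F_E$ on $E$ and that of $(1-\tau^2)F_J$ on $J$ equal
\[
i(1+\tau^2)(\xi+\eta)-2i(1-\tau^2)f/\la=2i(1-\tau^2)u.\qedhere
\]
\end{proof}

\begin{proposition}\label{res}
In case (a), if $0<\Im\mu<\pi/2$, then $u=(\K-\la)^{-1}f$.
\end{proposition}

\begin{proof}
The function $r$ is in $H^2$ of the upper and lower half-planes, and $h-r$ is in $H^2$ of the right and left ones. So $h$ has bounded $L^2$ norms over the rays from $0$ off the axes. It is also analytic near the points $\pm q_j$. As $0<\Re\rho<1/2$, the functions $\Theta(\pm w)^\rho h(\pm w)$ have bounded $L^2$ norms over these rays too. Since $|z|^{-1/2}|dz|=2|dw|$, the ray criterion gives $X,Y\in H^2(\C^\pm)$.

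Thus $F_E,F_J\in H^2(\C^\pm)$, so they are the Cauchy integrals of their jumps. By Lemma \ref{jumps}, $u\in L^2(U)$, \eqref{cauchy} holds, and $\K u=\la u+f$. Finally, $\la\notin\R$.
\end{proof}

\section{The resolution of the identity of $\K$}\label{s3}

Define functions $\psi_1,\dots,\psi_n$ and a symmetric matrix $S$ by
\begin{equation}\label{psi}
\psi_j(x;\mu)=\frac1{2\pi}\sqrt{\frac{d_j}2}\sum_{w=\pm\sqrt x}Z(q_j,w)\Phi(w),\qquad S_{jl}(\mu)=\sqrt{d_jd_l}\,Z(q_j,q_l).
\end{equation}
They are analytic in $x\in\Omega$ and in $\mu$, $\Re\mu>0$. Let $\E$ be the spectral measure of $\K$.

\begin{proposition}\label{density}
For $f\in C_0^\infty(\Omega)$ and every Borel set $\Delta\subset(0,1)$,
\[
\|\E(\Delta)f\|^2=\int_\Delta\sum_{j=1}^n|\langle f,\psi_j\rangle|^2\,\frac{d\la}{\la\sqrt{1-\la^2}} .
\]
\end{proposition}

\begin{proof}
Let $\la=\la_0-i\varepsilon$, where $\varepsilon\downarrow0$ and $\la_0=1/\cosh\mu_0$ lies in a compact subset of $(0,1)$. All estimates below are uniform in $\la_0$. We have $\Im\mu>0$ and $\varepsilon/\Im\mu\to\la_0^2\sinh\mu_0$, and $u=(\K-\la)^{-1}f$ is given by \eqref{u}.

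By Lemma \ref{key}, $\|v\|$ stays bounded. So $h$ stays bounded in $L^2(\R)$, and uniformly in complex neighborhoods of the points $\pm q_j$. Consequently, $u$ stays bounded in $L^2$ outside fixed small neighborhoods of the $b_j$. Near $b_j$, let $w$ be the square root of $x$ that is close to $q_j$. Then
\[
u(x)=\frac{h(-q_j)}{2\la\sinh\mu}\,\Phi(w)+O(1).
\]
Since $r(iy)$ is a superposition of the functions $c_{w'}(y)$,
\[
h(-q_j)=\frac i{\pi\la}\int_\R Z(q_j,w')|w'|\Phi(w')f(w'^2)\,dw'=\frac i\la\sqrt{\frac2{d_j}}\,\langle f,\psi_j\rangle .
\]
Over the neighborhood of $b_j$,
\[
\int|\Phi(w)|^2dx=2\int|\Theta(w)|^{-2\Re\rho}dw=\frac{4d_j}{1-2\Re\rho}+O(1)=\frac{2\pi d_j}{\Im\mu}+O(1).
\]
Together these give
\[
\frac\varepsilon\pi\|u\|^2\to\frac1{\la_0^2\sinh\mu_0}\sum_j|\langle f,\psi_j(\cdot\,;\mu_0)\rangle|^2 .
\]
Stone's formula and the identity $\la_0\sinh\mu_0=\sqrt{1-\la_0^2}$ finish the proof.
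\end{proof}

\begin{proposition}\label{S}
For $\mu>0$ the functions $\psi_1,\dots,\psi_n$ are linearly independent, $S$ is unitary, and $\vec\psi=-S\,\overline{\vec\psi}$.
\end{proposition}

\begin{proof}
For real $\mu$ we have $\rho+\bar\rho=1$, and so $\Phi(-w)=\Theta(w)\overline{\Phi(w)}$. As $w\to q_l$, we have $\Theta(w)/(q_l-w)\to-1/d_l$, and \eqref{psi} gives
\[
\psi_j(w^2)=\frac1{2\pi\sqrt{2d_l}}\Bigl(S_{jl}\Phi(w)-\delta_{jl}\overline{\Phi(w)}\Bigr)+o(1).
\]
The coefficients in such an expansion are unique, because $|\Phi|\to\infty$ and $\Phi/\overline\Phi$ has no one-sided limit. The coefficients of $\overline\Phi$ show that the $\psi_j$ are independent.

Since $\K$ commutes with complex conjugation, $\|\E(\Delta)f\|=\|\E(\Delta)\bar f\|$. By Proposition \ref{density} and continuity in $\mu$, the vectors $\langle f,\vec\psi\rangle$ and $\langle f,\overline{\vec\psi}\rangle$ have the same length for all $f\in C_0^\infty(\Omega)$. Hence $\overline{\vec\psi}=M\vec\psi$ with a unitary matrix $M$. Comparing the coefficients of $\overline\Phi$ gives $M=-\overline S$.
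\end{proof}

\section{Asymptotics of the functions $\psi_j$}\label{s4}

\subsection{Small $\la$}
Let $(S_0)_{jl}=\sqrt{d_jd_l}/(q_j+q_l)$. Lemma \ref{small} and Cauchy's estimate give
\begin{equation}\label{Sas}
S=S_0+O(\mu^{-1}),\qquad S'=O(\mu^{-2}),\qquad \mu\to+\infty .
\end{equation}
Thus $S_0$ is real, symmetric and unitary, so $S_0^2$ is the identity. Let $\Sigma=\diag(s_l)$. Let $\Lambda$ be diagonal, with $\Lambda_{ll}=1$ for odd $l$ and $\Lambda_{ll}=i$ for even $l$. Put $W=(S_0+\Sigma)\Lambda/\sqrt2$. From $(S_0+\Sigma)^2=2N$, $S_0(S_0+\Sigma)=(S_0+\Sigma)\Sigma$ and $\Sigma\overline\Lambda=-\Lambda$ we get
\begin{equation}\label{W}
W^\dagger W=N,\qquad W=-S_0\overline W .
\end{equation}

\begin{proposition}\label{lead}
As $\mu\to+\infty$, we have $\vec\psi(x;\mu)=W\vec\gamma(x;\la)+O(\mu^{-1})$, uniformly on compact subsets of $\Omega$.
\end{proposition}

\begin{proof}
For real $\mu$, $|\Phi|$ does not depend on $\mu$. So by Lemma \ref{small} we may replace $Z(q_j,w)$ by $1/(q_j+w)$ in \eqref{psi}. It remains to expand the result in partial fractions.

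Let $w=\sqrt x$, $\varphi=\mu g(x)-\pi/4$ and $D(w)=\prod_l(\beta_l+w)^{s_l}$. Then $\Theta(w)=D(-w)/D(w)$ and $B^{1/4}=w^{1/2}D(w)|\Theta(w)|^{1/2}$. It follows that
\[
R_l=\frac{\bigl(\sqrt{\beta_l}\,D(\beta_l)\bigr)^{s_l}}{\sqrt{2\beta_ld_l}},\qquad
\Phi(\pm w)\,e^{\pm i\varphi}=\sigma B^{-1/4}D(\pm w)=\frac{B^{1/4}}{wD(\mp w)} .
\]
Therefore
\begin{equation}\label{split}
\frac{\Phi(w)}{q_j+w}+\frac{\Phi(-w)}{q_j-w}
=\sigma B^{-1/4}P_1\cos\Bigl(\mu g-\frac\pi4\Bigr)+iB^{1/4}P_2\cos\Bigl(\mu g+\frac\pi4\Bigr),
\end{equation}
where
\[
P_1=\frac{D(w)}{q_j+w}+\frac{D(-w)}{q_j-w},\qquad
P_2=\frac1w\left(\frac1{D(-w)(q_j+w)}-\frac1{D(w)(q_j-w)}\right).
\]
Both are even rational functions of $w$ that vanish at infinity. Their poles are simple and lie among the points $\pm q_l$, with $l$ odd for $P_1$ and $l$ even for $P_2$. The residue at $q_l$ is $d_l/(q_j+q_l)+s_l\delta_{jl}$, multiplied by $D(\beta_l)$ for $P_1$ and by $1/(\beta_lD(\beta_l))$ for $P_2$. Hence
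\begin{equation}\label{P}
P_1=-\sqrt{\frac2{d_j}}\sum_{l\text{ odd}}\frac{(S_0+\Sigma)_{jl}}{R_l(w^2-\beta_l^2)},\qquad
P_2=\sqrt{\frac2{d_j}}\sum_{l\text{ even}}\frac{(S_0+\Sigma)_{jl}}{R_l(w^2-\beta_l^2)} .
\end{equation}
Multiplying \eqref{split} by $\sqrt{d_j/2}/(2\pi)$, we obtain $(W\vec\gamma)_j$ with $\mu$ in place of $\ka$. Finally, $\ka-\mu=\ln(1+e^{-2\mu})$ is exponentially small.
\end{proof}

\subsection{The edge $\la=1$}
The density in Proposition \ref{density} has a singular factor at $\la=1$. The next estimate compensates for it.

\begin{proposition}\label{edge}
For compact $I\subset\Omega$ and $k\ge0$, we have $\sup_I|\partial_x^k\psi_j|=O(\mu^{1/2})$ for $0<\mu\le1$.
\end{proposition}

\begin{proof}
Use the construction of Section \ref{s2} in case (b), and write $q=q_j$. Then $v+\Hh mv=c_q$ and $h(-w)=Z(q,w)$. So $u=\pi\sqrt{2/d_j}\,\psi_j/\tanh\mu$, and we must show that $\partial_x^ku=O(\mu^{-1/2})$ on $I$.

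We first bound $v$. Since $\Hh\bar c_q=-is_jc_q$,
\[
(v,c_q)=\|c_q\|^2+is_j\langle c_q,mv\rangle=\frac\pi{2\beta_j}+\frac{\pi s_j}{d_j}S_{jj}.
\]
This is bounded, because $S$ is unitary. Lemma \ref{key}, with $t\gtrsim\mu$, now gives $\|v\|=O(\mu^{-1/2})$.

By \eqref{XY}, $X$ and $Y$ are $O(\mu^{-1/2}|z-b_l|^{-1/2})$ near each $b_l$; note that the pole of $h$ is a zero of $\Theta$. Let
\[
\omega(z)=\prod_l\frac{\beta_l-\sqrt z}{\beta_l+\sqrt z}.
\]
In $\C^\pm$ this function is analytic, has no zeros, and satisfies $|\omega|\le1$. On $\Omega$ it is real, with sign $\sigma$. As in Proposition \ref{res}, the ray criterion shows that $\omega^{1/2}X$ and $\omega^{1/2}Y$ are in $H^2(\C^\pm)$, now with norms $O(\mu^{-1/2})$.

In particular, $\omega(z)F_E(z)\overline{F_E(\bar z)}$ is in $H^1(\C^+)$, so its integral over $\R$ is zero. Put $p=(X_++X_-)/2$. By Lemma \ref{jumps}, $F_{E\pm}$ equals $p\pm iu$ on $E$, $-\la u$ on $J$, and $p$ on $(-\infty,0)$. Taking the real part of the integral, we obtain
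\[
\int_E|\omega||u|^2+\la^2\int_J|\omega||u|^2=\int_{E\cup(-\infty,0)}\Re\omega\,|p|^2=O(\mu^{-1}).
\]
So the boundary values of $\omega^{1/2}F_E$ are $O(\mu^{-1/2})$ in $L^2(\R)$. Hence $\omega^{1/2}F_E$ and $\omega^{1/2}F_J=\omega^{1/2}(Y\mp i\tau F_E)$ have $H^2(\C^\pm)$ norms $O(\mu^{-1/2})$.

In a small disc about a point of $I$, one of the functions $F_J,-F_E$ is analytic and equals $\la u$ on the real diameter. Its $L^2$ norm over the disc is $O(\mu^{-1/2})$, and Cauchy's estimates give the claim.
\end{proof}

\section{Diagonalization of $\K$}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
We first rotate $\vec\psi$ into a real vector. By \eqref{W}, the matrix $V_0=WC^{-1}$ is unitary and $V_0V_0^t=-S_0$. By \eqref{Sas}, the linear problem
\[
V'=\tfrac12S'S^{-1}V,\qquad V(+\infty)=V_0,
\]
has a real analytic solution on $\mu>0$, and $V=V_0+O(\mu^{-1})$ at infinity. Since $S'S^{-1}$ is anti-Hermitian, $V$ is unitary. Since $S$ is symmetric, both $VV^t$ and $-S$ solve $M'=\frac12(S'S^{-1}M+MS^{-1}S')$. The coefficients of this equation are integrable at infinity, where the two solutions agree. So $VV^t=-S$, and Proposition \ref{S} shows that $V^\dagger\vec\psi=V^t\overline{\vec\psi}$ is real. Define
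\[
\vec Q(x;\la)=\frac{V^\dagger(\mu)\,\vec\psi(x;\mu)}{\la^{1/2}(1-\la^2)^{1/4}},\qquad \vec Q(x;-\la)=\sigma(x)\vec Q(x;\la),\qquad 0<\la<1 .
\]
This kernel is real analytic. As $(1-\la^2)^{1/4}\sim\mu^{1/2}$ for $\mu\to0$, Proposition \ref{edge} gives statement (3). Since $V_0^\dagger W=C$ and $\vec\gamma(x;-\la)=\sigma\vec\gamma(x;\la)$, Proposition \ref{lead} gives statement (4).

Next, Proposition \ref{density}, the identity $\sigma\K\sigma=-\K$ and Lemma \ref{ends} give
\begin{equation}\label{parseval}
\|\E(\Delta)f\|^2=\int_\Delta|Tf(\la)|^2d\la
\end{equation}
for all Borel sets $\Delta\subset[-1,1]$ and $f\in C_0^\infty(\Omega)$. Thus $T$ extends to an isometry, and \eqref{parseval} holds for all $f\in L^2(U)$. This proves statement (1).

By \eqref{parseval}, $T\E(\Delta)f$ vanishes off $\Delta$, and $T(f-\E(\Delta)f)$ vanishes on $\Delta$. So $T\E(\Delta)=\chi_\Delta T$, and hence $T\K=\la T$. Suppose that $\vec\phi$ is orthogonal to the range of $T$. The range is invariant under every $\chi_\Delta$, so $\vec\phi\cdot\overline{Tf}=0$ a.e.\ for each $f$. Let $f$ run through a countable set whose restrictions are dense in each $L^2(I)$ and that is supported in the corresponding $I$, for an exhaustion of $\Omega$ by compact sets $I$. We get $\sum_j\phi_j(\la)Q_j(\cdot\,;\la)=0$ for a.e.\ $\la$. The $Q_j(\cdot\,;\la)$ are independent by Proposition \ref{S}, so $\vec\phi=0$. This proves statement (2).
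\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $T(\sigma f)(\la)=Tf(-\la)$. So $T$ maps $L^2(E)$ onto the even functions and $L^2(J)$ onto the odd ones. On these two subspaces $\K^2$ equals $AA^\dagger$ and $A^\dagger A$, respectively.
\end{proof}

\appendix
\section{Comparison of the explicit formulas}\label{app}

We return to $U=[a_1,a_2]$ and check that \eqref{G} is the formula of \cite[Proposition 4.6]{BBKT22}, once the odd indices are listed before the even ones. The proof of Theorem \ref{main} does not depend on this.

The $\mathfrak g$-function of \cite{BBKT22} is analytic in $\overline\C\setminus U$, has locally $L^2$ boundary values, and satisfies $\mathfrak g_++\mathfrak g_-=\sigma$ on $\Omega$. These properties determine it. They hold for $\frac12+\frac i\pi\ln\Theta(w(z))$ with $\Im w(z)>0$, so $\Im\mathfrak g_+=g$. Our $B$ is their $|B_n|$. Their formula is then \eqref{G} with $C\diag(1/(2R_l))$ replaced by the Cholesky factor of a matrix $\mathbb M$. So we must show that $\mathbb M_{jl}=N_{jl}/(4R_jR_l)$.

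Put $\ell=a_2-a_1$, $\beta_j=\cot\nu_j$ with $0<\nu_j<\pi/2$, and $\alpha=-\sum_js_j\nu_j$. Then $b_l-b_j=\ell\sin(\nu_j+\nu_l)\sin(\nu_j-\nu_l)$. The definition of $\mathbb M$ in \cite[Section 4]{BBKT22} amounts to $\mathbb M_{jl}=0$ for $s_j\ne s_l$, together with
\[
\mathbb M_{jl}=\frac{2k_jk_l}{\ell\sin(\nu_j+\nu_l)}\quad(j\ne l,\ s_j=s_l),\qquad
\sum_l\mathbb M_{jl}=k_j\cdot\begin{cases}\cos(\nu_j-\alpha),&j\text{ odd},\\ \sin(\nu_j+\alpha),&j\text{ even},\end{cases}
\]
where
\[
k_j=\frac\ell2(\cos\nu_j)^{(1-s_j)/2}(\sin\nu_j)^{(1+(-1)^ns_j)/2}\prod_{l\ne j}(\sin|\nu_j-\nu_l|)^{-s_js_l}.
\]
From our definitions,
\begin{gather*}
d_j=2\cot\nu_j\prod_{l\ne j}\left(\frac{\sin(\nu_j+\nu_l)}{\sin|\nu_j-\nu_l|}\right)^{s_js_l},\\
R_j^{-2}=\ell\left(\frac{(\sin\nu_j)^{(-1)^n}}{\cos\nu_j}\right)^{s_j}\prod_{l\ne j}\bigl(\sin(\nu_j+\nu_l)\sin|\nu_j-\nu_l|\bigr)^{-s_js_l}.
\end{gather*}
Hence $k_j=\sqrt{\ell d_j/8}\,\sin\nu_j/R_j$, and the off-diagonal entries agree.

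For the row sums, denote by $\tilde R_l$ the half-line value of $R_l$, which appears in \eqref{P}. The change of variables gives $R_l=\ell^{-1/2}|D(i)|^{-s_l}(1+\beta_l^2)\tilde R_l$. Put $w=i$ in \eqref{P}, using $P_1$ for odd $j$ and $P_2$ for even $j$. Since $D(i)=|D(i)|e^{-i\alpha}$ and $1/(q_j+i)=s_je^{-is_j\nu_j}\sin\nu_j$, we obtain
\[
\sum_l\frac{N_{jl}}{R_l}=\sqrt{2\ell d_j}\,\sin\nu_j\cdot\begin{cases}\cos(\nu_j-\alpha),&j\text{ odd},\\ \sin(\nu_j+\alpha),&j\text{ even}.\end{cases}
\]
Dividing by $4R_j$ shows that the row sums agree as well.

\end{document}
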